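\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathscr{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\defn}[1]{\par\medskip\noindent{\sc #1:}}

\begin{document}

\title[Irreducible codings by unique factorization]{Irreducible codings of hyperbolic measures\\ by unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Lima and Poletti that two homoclinically related hyperbolic
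measures of a $C^{1+\beta}$ flow without fixed points are coded by one irreducible topological Markov flow.
No earlier coding theorem is used. The Markov structure comes from a unique factorization property of
itineraries in a family of grids, and the resulting coding is injective on the regular set.
\end{abstract}

\maketitle

\section{Introduction}

A symbolic model of a smooth system is most useful when it is irreducible, since it then carries at most one
equilibrium state for each bounded H\"older potential. Countable Markov models for nonuniformly hyperbolic
systems were built by Sarig \cite{Sar13} and Ben Ovadia \cite{BO18} for diffeomorphisms, and by Lima and Sarig
\cite{LS19} and Araujo, Lima and Poletti \cite{ALP} for flows.

Buzzi, Crovisier and Sarig showed that irreducibility corresponds to the homoclinic relation of measures
\cite{BCS22}, and Buzzi, Crovisier and Lima did the same for flows in dimension three \cite{BCL}.
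For flows in any dimension, Lima and Poletti proved the following theorem, with ``finite-to-one''
in place of ``injective'' \cite{LP}. Throughout, $N$ is a closed $C^\infty$ Riemannian manifold.

\begin{maintheorem}
Let $\vf$ be the flow of a nowhere vanishing $C^{1+\beta}$ vector field $X$ on $N$, and let $\chi>0$.
For every pair $\mu_1,\mu_2$ of homoclinically related $\chi$--hyperbolic probability measures, there exist an
irreducible, locally compact, countable topological Markov flow $(\Sigma_r,\sigma_r)$ and a H\"older
continuous map $\pi_r:\Sigma_r\to N$ such that:
\begin{enumerate}[$(1)$]
\item The roof function $r$ is H\"older continuous, and $0<\inf r\leq\sup r<\infty$.
\item $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$ for every $t\in\R$.
\item $\mu_1(\pi_r[\Sigma_r^\#])=\mu_2(\pi_r[\Sigma_r^\#])=1$.
\item $\pi_r$ is injective on $\Sigma_r^\#$.
\end{enumerate}
\end{maintheorem}

The terms are defined in Section \ref{s-prelim}. The proof in \cite{LP} selects a Poincar\'e section whose boundary
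avoids a sequence of horseshoes, applies the coding theorem of \cite{ALP}, and locates an irreducible component
by the arguments of \cite{BCS22,BCL}. Lima, Mongez and Nascimento later coded all the $\chi$--hyperbolic
measures of a homoclinic class at once \cite{LMN}, and their result now covers flows with fixed points
\cite{BCLLY,LL}. Each of these proofs depends on Sarig's construction: Pesin charts, double charts,
graph transforms, an infinite-to-one coding, an inverse theorem, and a Bowen--Sina{\u\i} refinement.

The proof below has none of these steps, and no horseshoes. Its inputs are the Oseledets theorem,
basic ergodic theory, and elementary facts on sections and suspensions. The stable manifold theorem serves
only to interpret the hypothesis. We take advantage of the fact that the two measures are given in advance,
so we do not recover the stronger theorem of \cite{LMN}.

Here is the idea. We choose a small subset $A$ of a Pesin block that is charged by both measures and visited by
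heteroclinic orbits between them. We record an orbit segment by a \emph{word}: the list of grid cubes it visits, with
grids that become exponentially finer towards the middle of the segment. A word is \emph{good} if it records some
segment that starts in $A$ and also some segment that ends in $A$. Two facts give the theorem:
\begin{enumerate}[$\circ$]
\item If an orbit is cut into good words in two ways, then making all the cuts at once again gives good words.
So the factorization into \emph{prime} words is unique (Lemma \ref{l-factor}).
\item Every chain of good words is recorded, exactly, by a unique orbit (we need this for prime words, see
Proposition \ref{p-shadow}).
\end{enumerate}
The prime words are then the excursions of a graph from at most two base vertices, and the heteroclinic
orbits join these vertices.

The closest precedents are two. Climenhaga, Luzzatto and Pesin build first return Young towers for surface
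diffeomorphisms by saturating a Pesin block with its ``almost returns'' \cite{CLP22}. Good words are a
symbolic counterpart of almost returns, and the grids replace their two-dimensional nice domains.
Climenhaga builds injective Markov models of shift spaces from families of words that are stable under
overlaps \cite{Cli18}. We also borrow several older ideas. Markov structures were obtained from shadowing in
\cite{Bow75,Kat80,KT92}, the random choice of boundaries comes from \cite{LeS82,LS19}, and our hyperbolicity
condition is a finite-time form of Ma\~n\'e's quasi-Anosov property \cite{Man77}. For diffeomorphisms, Buzzi
derived injective codings from Sarig's coding \cite{Buz20}.

\section{Preliminaries}\label{s-prelim}

\subsection{Symbolic dynamics}\label{ss-symbolic}

Consider a directed graph with countably many vertices.

\defn{Topological Markov shift} This is the set $\Sigma$ of paths $\un v=(v_j)_{j\in\Z}$ in the graph, with the
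left shift $\sigma$. The distance between $\un v$ and $\un v'$ is $\exp(-\inf\{|j|:v_j\neq v'_j\})$. We call $\Sigma$
\emph{irreducible} if there is a path from any vertex to any vertex, and \emph{locally compact} if all
vertices have finite degree. The \emph{regular set} $\Sigma^\#$ consists of the paths that repeat some vertex
infinitely often in the future and some vertex infinitely often in the past.

\defn{Topological Markov flow} Let $r:\Sigma\to\R^+$ be H\"older, with $0<\inf r\leq\sup r<\infty$. On
$\Sigma_r=\{(\un v,t):0\leq t<r(\un v)\}$, the flow $\sigma_r$ increases $t$ at unit speed, with $(\un v,r(\un v))$
identified to $(\sigma\un v,0)$. It is irreducible, or locally compact, when $\Sigma$ is. We put
$\Sigma_r^\#=\{(\un v,t)\in\Sigma_r:\un v\in\Sigma^\#\}$.

\medskip
The space $\Sigma_r$ carries the Bowen--Walters metric $d_r$ \cite{BW72}. We need one property of it
\cite[Lemma 5.8]{LS19}: any two points $z,z'$ can be written as $\sigma_r^t(\un v,0)$ and $\sigma_r^{t'}(\un v',0)$,
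with $|t|,|t'|\leq\sup r$, so that $\dist(\un v,\un v')+|t-t'|$ is bounded by a constant times a fixed positive
power of $d_r(z,z')$. Therefore, if $\pi:\Sigma\to N$ is H\"older and
$\pi(\sigma\un v)=\vf^{r(\un v)}(\pi(\un v))$, then
\begin{equation}\label{e-suspension}
\pi_r(\un v,t):=\vf^t(\pi(\un v))
\end{equation}
is H\"older and satisfies $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$.

\subsection{Homoclinic relation}

Write $\dim N=d+1$. We assume $\beta\leq1$, and also $d\geq1$, since for $d=0$ there is only a periodic orbit to code.

\defn{$\chi$--hyperbolic measure} This is a $\vf$--invariant probability measure whose Lyapunov exponents,
apart from the one of $X$, lie outside $[-\chi,\chi]$ almost everywhere.

\medskip
The stable manifold $W^s(x)$ is the set of $z$ such that, for some $t_0$, the distance between $\vf^t(z)$ and
$\vf^{t+t_0}(x)$ tends to zero exponentially fast as $t\to+\infty$. Reversing time defines $W^u(x)$.
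The following is classical \cite{Pes76,Rue79}.

\begin{theorem}[Pesin, Ruelle]\label{t-stable}
Let $\mu$ be ergodic and $\chi$--hyperbolic. For $\mu$--a.e.\ $x$, the set $W^s(x)$ is an immersed $C^1$ submanifold,
whose dimension is the number of nonpositive exponents of $\mu$. If $z\in W^s(x)$ and $u\in T_zN$ satisfy
$\|d\vf^t u\|=O(e^{\chi t})$ as $t\to+\infty$, then $u\in T_zW^s(x)$. The symmetric statements hold for $W^u(x)$.
\end{theorem}

The assertion about $u$ holds because $z$ has the same forward exponents as $x$, with multiplicities
\cite[Theorem 4.1]{Rue79}, and $T_zW^s(x)$ accounts for all the nonpositive ones.

\defn{Homoclinically related measures} These are ergodic hyperbolic measures $\mu_1,\mu_2$ such that, for
$\mu_1$--a.e.\ $x_1$ and $\mu_2$--a.e.\ $x_2$, the manifolds $W^u(x_1)$ and $W^s(x_2)$ meet transversally at some point $z$,
and $W^u(x_2)$ and $W^s(x_1)$ meet transversally at some point $z'$.

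\medskip
All four manifolds contain the flow direction, so the dimensions in each transverse pair add up to at least $d+2$.
The four dimensions add up to $2(d+2)$. Hence equality holds for both pairs, and
\begin{equation}\label{e-transverse}
T_zW^u(x_1)\cap T_zW^s(x_2)=\R X(z),\quad\text{and similarly at }z'.
\end{equation}

\subsection{Poincar\'e sections}

Fix finitely many disjoint smooth closed discs transverse to $X$, each parametrized by a Euclidean ball of
radius $3$, such that the concentric discs of radius $1$ meet every orbit segment of some fixed duration.
For this elementary construction, see \cite[Lemma 2.7]{LS19} and \cite[Section 10]{ALP}. Let $\Lambda_s$ be the union
of the concentric closed discs of radius $s$. We identify $\Lambda_3$ with a union of disjoint Euclidean balls in $\R^d$.
From now on $\R^d$ has the maximum norm $|\cdot|$, with closed balls $B(x,t)$.

For $s\in[1,2]$, let $f$ and $\tau$ be the first return map and first return time of $\Lambda=\Lambda_s$. Then $f$
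is a bijection, and $0<\tau_{\min}\leq\tau\leq\tau_{\max}$ with bounds independent of $s$. For $\alpha=1,2$, let
$\nu_\alpha$ be the finite measure on $\Lambda_3$ such that $\mu_\alpha=\nu_\alpha\times dt$ in flow boxes.
Its restriction to $\Lambda$ is $f$--invariant and ergodic, and has suspension $\mu_\alpha$. Put
$$
\Delta(x)=c_0\dist\big(\{\vf^t(x):|t|\leq\tau_{\max}\},\partial\Lambda\big).
$$
For a small $c_0>0$ and a large $L\geq2$, both independent of $s$, the following holds.

\defn{Regularity} If $\Delta(x)>0$, then $B(x,\Delta(x))\subset\Lambda$. On this ball $f,f^{-1},\tau$ are $C^{1+\beta}$,
and $L$ bounds both the norms and the $\beta$--H\"older constants of their derivatives.

\medskip
Indeed, orbits that start in this ball miss $\partial\Lambda$ for $|t|\leq\tau_{\max}$, so the three maps are continuous there,
and the implicit function theorem gives the bounds; compare \cite[Lemma 2.5]{LS19}. We call an orbit
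\emph{adapted} to $\Lambda$ if its points $x\in\Lambda$ satisfy $\inf_{j\in\Z}(1+j^2)\Delta(f^jx)>0$.
The next lemma is the parameter selection of \cite{LS19}.

\begin{lemma}\label{l-adapted}
Each orbit is adapted to $\Lambda_s$ for Lebesgue almost every $s\in[1,2]$.
\end{lemma}

\begin{proof}
Fix $y\in N$, $k\in\Z$ and a small $\theta>0$. If the arc $\vf^{[k,k+1]}(y)$ comes within $\theta$ of $\partial\Lambda_s$,
then $\vf^{[k-1,k+2]}(y)$ crosses $\Lambda_3$ at radius $s+O(\theta)$. The number of crossings is bounded,
so these $s$ form a set of measure $O(\theta)$, uniformly in $k$. Replace $\theta$ by $\theta/(1+k^2)$, sum over $k$,
and let $\theta\to0$.
\end{proof}

Fix $\gamma\in(0,\frac16]$ with $2^{7\gamma}<e^{\chi\tau_{\min}}$. Let $\tau_j$ denote the Birkhoff sums of $\tau$.
Along an adapted orbit we have $d\vf^{\tau_j}u=df^ju-(d\tau_j u)X$, and the coefficient of $X$ changes by at most
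$L|df^ju|$ from step $j$ to step $j+1$. This has two consequences.
\begin{enumerate}[(E1)]
\item If $\nu_\alpha$--a.e.\ orbit is adapted, then the Lyapunov exponents of $(f,\nu_\alpha)$ exceed $7\gamma\log 2$
in absolute value.
\item If $|df^ju|=O(2^{6\gamma|j|})$ for $j\in\Z$, then $\|d\vf^tu\|=O(e^{\chi|t|})$ for $t\in\R$.
\end{enumerate}

\section{Proof of Main Theorem}

\subsection{Hyperbolicity in finite time}

For $n\geq1$, let $H_n$ be the set of $p\in\Lambda$ such that:
\begin{enumerate}[(H1)]
\item $\Delta(f^ip)\geq2^{-n-|i|}$ for all $i\in\Z$.
\item $\max_{|i|\leq n}2^{-6\gamma|i|}|df^i_pu|\geq4|u|$ for all $u\in\R^d$.
\end{enumerate}
Both conditions weaken as $n$ grows. The \emph{errors} of a sequence $y=(y_j)$ in $\Lambda$ are
$$
e_j(y)=y_j-f(y_{j-1}).
$$
Our first lemma transfers (H2) from tangent vectors to differences of pseudo-orbits.

\begin{lemma}\label{l-local}
There is $K=K(L,\beta)>1$ with the following property. Let $p\in H_n$, and let $Q_{-n},\ldots,Q_n\subset\R^d$ have diameters
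at most $K^{-n}$. Assume that $\dist(p,Q_0)\leq K^{-n}$ and that $f(Q_{i-1}\cap\Lambda)$ meets $Q_i$ for $-n<i\leq n$. Then
$\ov{Q_i}\subset B(f^ip,\Delta(f^ip))$, and all $y,y'\in\prod\ov{Q_i}$ satisfy
$$
|y_0-y_0'|\leq\tfrac12\max_{|i|\leq n}2^{-6\gamma|i|}|y_i-y_i'|+K^n\max_{-n<i\leq n}|e_i(y)-e_i(y')|.
$$
\end{lemma}

\begin{proof}
Take $K\geq16L$, so that $R:=2(2L/K)^n\leq4^{-n}\leq\Delta(f^ip)$ for $|i|\leq n$. By induction on $|i|$, the set
$\ov{Q_i}$ lies within $2(2L)^{|i|}K^{-n}\leq R$ of $f^ip$. Put $u_i=y_i-y_i'$, and let $V$ and $E$ be the first and second
maxima in the statement. Since $df$ is H\"older and $|u_{i-1}|\leq2^nV$,
$$
|u_i-df_{f^{i-1}p}u_{i-1}|\leq E+LR^\beta2^nV.
$$
Iterating forwards and backwards gives $|df^i_pu_0-u_i|\leq nL^n(E+LR^\beta2^nV)$ for $|i|\leq n$. By (H2),
$$
4|u_0|\leq(1+nL^{n+1}2^nR^\beta)V+nL^nE.
$$
If $K$ is large, then $nL^{n+1}2^nR^\beta\leq1$ and $nL^n\leq K^n$ for all $n\geq1$.
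\end{proof}

\subsection{A Pesin block that connects the two measures}

Fix $\ve>0$ with $(2K)^\ve\leq2^{\gamma/2}$. In particular, $\ve\leq\frac12$. With the convention $\min\emptyset=\infty$, put
$$
\ell(x)=\min\{n:x\in H_n\},\qquad \ell^*(x)=\min\{n:\dist(x,H_n)<K^{-n}\}\leq\ell(x).
$$

\defn{Pesin blocks} Let $Y_m=\{x\in\Lambda:\ell(f^jx)\leq m+\ve|j|\text{ for all }j\in\Z\}$, and define
$Y_m^*\supset Y_m$ in the same way from $\ell^*$.

\medskip
The homoclinic relation is used only in the next proposition.

\begin{proposition}\label{p-block}
There are $s\in[1,2]$, $m\geq1$ and $x_1,x_2\in Y_m$ such that, for every $\delta>0$, the sets
$B_\alpha=Y_m^*\cap B(x_\alpha,\delta)$ have the following properties:
\begin{enumerate}[$(1)$]
\item $\nu_1(B_1)>0$ and $\nu_2(B_2)>0$.
\item Some point of $B_1$ has a positive iterate in $B_2$, and vice versa.
\end{enumerate}
\end{proposition}

\begin{proof}
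Call $x\in\Lambda$ \emph{typical} for $(\nu_\alpha,s)$ if:
\begin{enumerate}[(T1)]
\item $\ell(f^jx)$ is finite for all $j$, and is $o(|j|)$.
\item There is $m$ such that $x\in Y_m$ and, for each neighborhood $U$ of $x$, the set $U\cap Y_m$ has positive
$\nu_\alpha$--measure and contains $f^jx$ for infinitely many $j>0$ and infinitely many $j<0$.
\end{enumerate}

\medskip
\noindent
{\sc Step 1:} For almost every $s$, $\nu_\alpha$--a.e.\ $x\in\Lambda$ is typical.

\medskip
By Lemma \ref{l-adapted} and Fubini's theorem, we may assume that $\nu_\alpha$--a.e.\ orbit is adapted. On such an orbit,
(H1) holds at $f^jx$ with $n=O(\log(2+|j|))$. By (E1) and the Oseledets theorem,
$$
G(x)=\sup_{n\geq0,\ |u|=1}\frac{2^{7\gamma n}}{\max\{|df^n_xu|,|df^{-n}_xu|\}}
$$
is finite almost everywhere. Also $L^{-2}\leq G(fx)/G(x)\leq L^2$. Thus $\frac1j\log G(f^jx)$ converges almost everywhere as
$j\to\pm\infty$ by Birkhoff's theorem, and the limits vanish by recurrence. Condition (H2) holds at $f^jx$ as soon as
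$2^{\gamma n}\geq4G(f^jx)$, which proves (T1). It follows that $\bigcup_mY_m$ has full measure. To get (T2), apply Poincar\'e
recurrence to the sets $U\cap Y_m$, with $U$ in a countable basis, and discard those of measure zero.

\medskip
\noindent
{\sc Step 2:} Choice of $x_1,x_2$ and $s$.

\medskip
Typicality is a Borel condition on $(x,s)$. By Fubini's theorem again, $\nu_\alpha$--a.e.\ $x_\alpha\in\Lambda_1$ is typical
for almost every $s$. Choose such points $x_1,x_2$ for which Theorem \ref{t-stable} holds and the transverse intersections
$z,z'$ exist. Then choose $s$ so that $x_1,x_2$ are typical and the orbits of $z,z'$ are adapted. Move $z,z'$ along
their orbits into $\Lambda$. Let $m_0$ satisfy (T2) for both $x_1$ and $x_2$. Property (1) holds for every $m\geq m_0$.

\medskip
\noindent
{\sc Step 3:} Proof of (2).

\medskip
By (E2), Theorem \ref{t-stable} and \eqref{e-transverse}, every nonzero vector $u$ tangent to $\Lambda$ at $f^jz$ satisfies
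$\sup_i2^{-6\gamma|i|}|df^iu|=\infty$. By compactness of the unit sphere, (H2) holds at $f^jz$ for large $n$.
So does (H1), because the orbit is adapted. Hence $\ell^*(f^jz)<\infty$ for every $j$.

The forward orbit of $z$ approaches that of $x_2$ exponentially fast, while $\Delta(f^jx_2)\geq2^{-o(j)}$ by (T1).
So, for large $j$, it crosses $\Lambda$ exponentially close to $f^jx_2$. These crossings are consecutive, because $\tau$ is
Lipschitz on $B(f^jx_2,\Delta(f^jx_2))$. Thus there is $k$ such that $|f^jz-f^{j+k}x_2|\to0$ exponentially fast.
By (T1), for large $j$ this distance is less than $K^{-\ell(f^{j+k}x_2)}$, and so $\ell^*(f^jz)\leq\ell(f^{j+k}x_2)$.
The same comparison with $x_1$ gives $\ell^*(f^jz)=o(|j|)$ as $j\to-\infty$. Hence there is $M\geq0$ with
$$
\ell^*(f^jz)\leq M+\ell(f^{j+k}x_2)\ \text{ for }j\geq0,\qquad
\ell^*(f^jz)\leq M+\ve|j|\ \text{ for }j\leq0.
$$
If $t>0$ and $f^{t+k}x_2\in Y_{m_0}$, both bounds are at most $M+m_0+\ve|j-t|$. This says that $f^tz\in Y^*_{M+m_0}$.
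By (T2), such points $f^tz$ come arbitrarily close to $x_2$. Symmetrically, negative iterates of $z$ come arbitrarily close to $x_1$
inside a fixed block. Treat $z'$ in the same way, and take for $m$ the largest of the four indices obtained.
\end{proof}

\subsection{Grids and guides}

Fix $s,m,x_1,x_2$ as in Proposition \ref{p-block}. Take $c\in(0,1)$ with $2dc\sum_{j\in\Z}2^{-\gamma|j|}\leq\frac17$, and put
$C=2(2K)^m$ and $\eta=c/(2C)$. Choose three more constants, in this order:
\begin{enumerate}[(C1)]
\item An integer $n_0\geq3$ with $2C\,2^{-\gamma(n_0/2-1)}\leq\eta$.
\item A number $\rho>0$ with $2^{m+1}\rho\leq K^{-m}$, so small that $|f^nx_\alpha-x_{\alpha'}|\leq3\rho$ implies
$f^nx_\alpha=x_{\alpha'}$, whenever $0\leq n<n_0$ and $\alpha,\alpha'\in\{1,2\}$.
\item A number $\delta>0$ such that $|f^jx-f^jx_\alpha|\leq\kappa:=\frac12\eta\rho\,2^{-3\gamma n_0}$ for all
$x\in B(x_\alpha,\delta)$, $|j|\leq n_0$ and $\alpha=1,2$. In particular, $\delta\leq\kappa$.
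\end{enumerate}
The last choice is possible because each $f^j$ is continuous near $x_\alpha$. It fixes $B_1$ and $B_2$.

\defn{Grids} Given $\omega\in[0,\rho)^d$ and $k\geq0$, let $\cP_k$ be the grid of half-open cubes of side
$\rho\,2^{-\lfloor\gamma k\rfloor}$ with a vertex at $\omega$. Each $\cP_{k+1}$ refines $\cP_k$. Let $\partial\cP_k$ be the union
of the boundaries of the cubes.

\defn{Guides} A \emph{guide} is a point $a\in B_1\cup B_2$ such that
\begin{equation}\label{e-margin}
\dist(f^ja,\partial\cP_{|j|})\geq c\rho\,2^{-2\gamma|j|}\quad\text{for all }j\in\Z.
\end{equation}
Let $A_\alpha$ be the set of guides in $B_\alpha$.

\medskip
Choose $\omega$ uniformly at random. A given point violates \eqref{e-margin} with probability at most
$2dc\sum_j2^{-\gamma|j|}\leq\frac17$. By Fubini's theorem, each of the two events $\nu_\alpha(A_\alpha)=0$ also has probability
at most $\frac17$. Proposition \ref{p-block}(2) involves four points, so there are six events to avoid. We can therefore fix $\omega$
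such that:
\begin{enumerate}[({A}1)]
\item $\nu_1(A_1)>0$ and $\nu_2(A_2)>0$.
\item Some point of $A_1$ has a positive iterate in $A_2$, and vice versa.
\end{enumerate}
Since $2\delta<c\rho$, the set $A_\alpha$ lies in a single cube $P_\alpha\in\cP_0$. If $P_1=P_2$, then $x_1=x_2$ by (C2).
In every case, all guides in $P_\alpha$ belong to $B_\alpha$.

\subsection{Unique factorization}

A \emph{word} of length $n\geq1$ is a sequence of cubes $w=(Q_0,\ldots,Q_n)$ with $Q_j\in\cP_{\min\{j,n-j\}}$.
The \emph{name} of $x\in\Lambda$ on an integer interval $[t,t+n]$ is the word with $f^{t+j}x\in Q_j$ for all $j$.

Given $0\leq t<t'\leq n$, we \emph{restrict} $w$ to $[t,t']$ by keeping $Q_t,\ldots,Q_{t'}$ and enlarging each $Q_j$ to the cube of
$\cP_{\min\{j-t,t'-j\}}$ that contains it. This makes sense because the grids are nested. Restricting the name of a point
gives its name on the corresponding subinterval.

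\defn{Good word} A word of length $n$ is \emph{good} if it is the name of a guide $a$ on $[0,n]$ and also the name of a
guide $b$ on $[-n,0]$. We call $a$ an \emph{initial guide} and $b$ a \emph{final guide} of the word. They need not lie on the same orbit.

\defn{Prime word} A good word of length $n$ is \emph{prime} if there is no subdivision $0=t_0<\cdots<t_k=n$, with $k\geq2$,
such that its restrictions to all the intervals $[t_{i-1},t_i]$ are good.

\defn{Parsing} A \emph{parsing} of $x\in\Lambda$ is a set $S\subset\Z$, unbounded above and below, such that the name of $x$
between any two consecutive elements of $S$ is good. It is \emph{prime} if all these names are prime.

\begin{lemma}\label{l-factor}
A point that has a parsing has exactly one prime parsing.
\end{lemma}

\begin{proof}
A subdivision of a good word into the largest possible number of good words has prime pieces. This gives existence.

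For uniqueness, we show that the union of two parsings $S,S'$ of $x$ is a parsing. Let $t<t'$ be consecutive in $S\cup S'$.
The time $t$ belongs to one of the two parsings, in which the next element is some $t''\geq t'$. The name of $x$ on $[t,t'']$
has an initial guide. By restriction, this is also an initial guide of the name of $x$ on $[t,t']$. In the same way,
a parsing that contains $t'$ supplies a final guide. So the name of $x$ on $[t,t']$ is good.

If $S$ and $S'$ are prime, then $S\cup S'$ cannot subdivide a word of either. Hence $S=S\cup S'=S'$.
\end{proof}

We now arrange the prime words in a graph. To keep degrees finite, we merge words that begin alike, and words that end alike.

\defn{The graph} To each prime word $w=(Q_0,\ldots,Q_n)$ associate the path $v_0(w)\to\cdots\to v_n(w)$, where
$$
v_j(w)=\begin{cases}
Q_j&\text{if }j=0\text{ or }j=n,\\
(+;Q_0,\ldots,Q_j)&\text{if }0<j\leq n/2,\\
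(-;Q_j,\ldots,Q_n)&\text{if }n/2<j<n.
\end{cases}
$$
The graph is the union of these paths, and $\Sigma$ is its topological Markov shift. Vertices of the first kind contain
guides, so they equal $P_1$ or $P_2$. We call them \emph{base vertices}. The vertex $v_j(w)$ determines its
\emph{depth} $\min\{j,n-j\}$ and its \emph{cube} $Q_j$, independently of $w$.

\begin{lemma}\label{l-graph}
The shift $\Sigma$ is countable, locally compact and irreducible. The set $\Sigma^\#$ consists exactly of the bi-infinite
concatenations of paths of prime words.
\end{lemma}

\begin{proof}
All cubes involved meet the bounded set $\Lambda$, so there are finitely many vertices of each depth. An edge changes the depth by at
most one. Hence the graph is countable and all degrees are finite.

Every vertex lies on a path between base vertices. The orbit segments in (A2) have good names, and splitting these into primes
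gives paths from $P_1$ to $P_2$ and back. Hence $\Sigma$ is irreducible.

A path between two consecutive visits to base vertices runs through some $+$ vertices, of increasing depth, and then through some
$-$ vertices, of decreasing depth. Either group may be empty. The edge that joins the two parts is the edge
$v_{\lfloor n/2\rfloor}(w)\to v_{\lfloor n/2\rfloor+1}(w)$ of a prime word $w$. A $+$ vertex has only one incoming edge, and
a $-$ vertex has only one outgoing edge, so the whole path is that of $w$. Finally, every cycle contains one of the (at most two)
base vertices. So $\un v\in\Sigma^\#$ if and only if $\un v$ visits base vertices infinitely often in both directions.
\end{proof}

\subsection{Shadowing}

Given $\un v\in\Sigma$, write $h_j$ for the depth of $v_j$ and $Q_j\in\cP_{h_j}$ for its cube. Note that $|h_i-h_j|\leq|i-j|$.
Existence, uniqueness and H\"older continuity of the coding will all follow from one estimate.

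\begin{lemma}\label{l-stability}
Each $\ov{Q_j}$ lies in $\Lambda$, and $f,\tau$ are $L$--Lipschitz on it. For all $y,y'\in\prod_{j\in\Z}\ov{Q_j}$ and $k\in\Z$,
\begin{equation}\label{e-stability}
|y_k-y_k'|\leq C\,2^{\gamma h_k}\sup_{i\in\Z}2^{-5\gamma|i-k|}|e_i(y)-e_i(y')|.
\end{equation}
\end{lemma}

\begin{proof}
The cube $Q_j$ contains $f^{h_j}a$ or $f^{-h_j}a$ for some guide $a\in Y_m^*$. So it is within $K^{-n_j}$ of a point of $H_{n_j}$,
for some $n_j\leq m+\ve h_j$. If $|i-j|\leq n_j$, then $h_i\geq h_j/2-m$. By (C2) and the choice of $\ve$,
$$
\diam Q_i\leq2\rho\,2^{-\gamma h_i}\leq2^{m+1}\rho\,2^{-\gamma h_j/2}\leq K^{-n_j}.
$$
Every edge comes from a name, so $f(Q_{i-1}\cap\Lambda)$ meets $Q_i$. Thus Lemma \ref{l-local} applies around each $j$.
This proves the first assertion.

Fix $k$. Let $u_j=y_j-y_j'$, and let $E$ be the supremum in \eqref{e-stability}. For $|i-j|\leq n_j$ we have
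$|e_i(y)-e_i(y')|\leq2^{n_j}2^{5\gamma|j-k|}E$. Moreover,
$(2K)^{n_j}\leq\frac C2\,2^{\gamma h_j}\leq\frac C2\,2^{\gamma h_k}2^{\gamma|j-k|}$. So Lemma \ref{l-local} gives
$$
|u_j|\leq\tfrac12\sup_i2^{-6\gamma|i-j|}|u_i|+\tfrac C2\,2^{\gamma h_k}2^{6\gamma|j-k|}E.
$$
The number $V=\sup_j2^{-6\gamma|j-k|}|u_j|$ is finite, and it follows that $V\leq\frac12V+\frac C2\,2^{\gamma h_k}E$.
Hence $|u_k|\leq V\leq C\,2^{\gamma h_k}E$.
\end{proof}

\begin{proposition}\label{p-shadow}
For each $\un v\in\Sigma$ there is a unique point $\pi(\un v)\in\Lambda$ with $f^j(\pi(\un v))\in\ov{Q_j}$ for all $j\in\Z$.
If $\un v\in\Sigma^\#$, then $f^j(\pi(\un v))$ is in the interior of $Q_j$ for all $j$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{e-stability}. Fix an initial and a final guide for each prime word, and assume first that
$\un v\in\Sigma^\#$. Call the times with $h_t=0$ \emph{cuts}, so that $h_j$ is the distance from $j$ to the nearest cut.
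Let $t<t'$ be consecutive cuts, and let $a,b$ be the guides of the word between them. For $t\leq j<t'$, define three points of $Q_j$:
$$
y_j^+=f^{j-t}a,\qquad y_j^-=f^{j-t'}b,\qquad
y_j^0=\begin{cases}y_j^+&\text{if }j-t\leq t'-j,\\ y_j^-&\text{otherwise.}\end{cases}
$$
The point $y_j^0$ is the image of a guide under $f^{\pm h_j}$. By \eqref{e-margin},
\begin{equation}\label{e-inside}
\dist(y_j^0,\partial Q_j)\geq c\rho\,2^{-2\gamma h_j}.
\end{equation}

\medskip
\noindent
{\sc Claim:} $|e_j(y^0)|\leq\eta\rho\,2^{-3\gamma h_j}$ for all $j$.

\begin{proof}[Proof of the claim]
The errors of $y^+$ and $y^-$ vanish except at cuts, where they are at most $\rho$. So \eqref{e-stability} gives
\begin{equation}\label{e-middle}
|y_j^+-y_j^-|\leq2C\rho\,2^{-4\gamma h_j}.
\end{equation}
Consider $t<j\leq t'$, and put $n=t'-t$. Say $a\in B_\alpha$ and $b\in B_{\alpha'}$. The guide $y^0_{t'}$ lies in the same cube of
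$\cP_0$ as $b$, so it also belongs to $B_{\alpha'}$.

Suppose $n\geq n_0$. Only two of these errors can be nonzero. One is $y_j^--y_j^+$, at the first $j$ past the middle of $[t,t']$.
There $h_j\geq n_0/2-1$, so \eqref{e-middle} and (C1) give the bound. The other is $y_{t'}^0-b$, at $j=t'$, and its norm is at most
$2\delta\leq\eta\rho$.

Suppose $n<n_0$. Since $|f^na-b|\leq\rho$, (C3) gives $|f^nx_\alpha-x_{\alpha'}|\leq3\rho$, and so $f^nx_\alpha=x_{\alpha'}$ by (C2).
By (C3) again, both $y_j^0$ and $f(y^0_{j-1})$ are within $\kappa$ of $f^{j-t}x_\alpha$. Hence
$|e_j(y^0)|\leq2\kappa\leq\eta\rho\,2^{-3\gamma h_j}$.
\end{proof}

Let $y\in\prod\ov{Q_j}$ satisfy $e(y)=\theta e(y^0)$ for some $\theta\in[0,1]$. By \eqref{e-stability} and the claim,
$$
|y_k-y_k^0|\leq C\eta\rho\,2^{\gamma h_k}\sup_i2^{-5\gamma|i-k|-3\gamma h_i}\leq\tfrac c2\,\rho\,2^{-2\gamma h_k}.
$$
Comparing with \eqref{e-inside}, we obtain:
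\begin{equation}\label{e-interior}
e(y)=\theta e(y^0)\text{ with }\theta\in[0,1]\quad\Longrightarrow\quad y_k\in\operatorname{int}Q_k\text{ for all }k.
\end{equation}
The case $\theta=0$ is the last assertion of the proposition.

It remains to prove existence. Suppose that $\un v$ has period $q$. The $q$--periodic sequences in $\prod\ov{Q_j}$ form a compact box
$D\subset\R^{dq}$ that contains $y^0$. The map $e:D\to\R^{dq}$ is continuous, and it is injective by \eqref{e-stability}.
By invariance of domain, $e(\operatorname{int}D)$ is open. The set $\{\theta\in[0,1]:\theta e(y^0)\in e(D)\}$ contains $1$ and is
closed, and \eqref{e-interior} shows that it is open in $[0,1]$. So it contains $0$, which means that $D$ contains an orbit of $f$.

Finally, by irreducibility every $\un v\in\Sigma$ is a limit of periodic paths. The cubes $\ov{Q_j}$ are compact and $f$ is continuous on
each of them, so a subsequence of the corresponding orbits converges to an orbit in $\prod\ov{Q_j}$.
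\end{proof}

\subsection{Conclusion}

By uniqueness, $\pi\circ\sigma=f\circ\pi$. Put $r=\tau\circ\pi$ and define $\pi_r$ by \eqref{e-suspension}.
By Lemma \ref{l-graph}, the shift is countable, locally compact and irreducible. We check the remaining assertions.

\medskip
\noindent
{\sc H\"older continuity and parts (1), (2):}
Let $\un v,\un v'$ agree on $[-k,k]$, with $k\geq1$. Let $y$ be the orbit of $\pi(\un v)$. Define $y'_j=f^j(\pi(\un v'))$ for
$-k\leq j<k$, and $y_j'=y_j$ otherwise. The errors of $y'$ vanish except at $j=\pm k$, where they are at most $\rho$.
From \eqref{e-stability} and from the size of $Q_0$, we get
$$
|\pi(\un v)-\pi(\un v')|\leq C\rho\,2^{\gamma h_0}2^{-5\gamma k}\qquad\text{and}\qquad
|\pi(\un v)-\pi(\un v')|\leq2\rho\,2^{-\gamma h_0}.
$$
Multiplying these bounds gives $|\pi(\un v)-\pi(\un v')|^2\leq2C\rho^2\,2^{-5\gamma k}$. Thus $\pi$ is H\"older.
The roof $r$ takes values in $[\tau_{\min},\tau_{\max}]$, and it is H\"older because $\tau$ is $L$--Lipschitz on $\ov{Q_0}$.
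By Section \ref{ss-symbolic}, $\pi_r$ is H\"older and (2) holds.

\medskip
\noindent
{\sc Part (3):}
By (A1) and ergodicity, $\nu_\alpha$--a.e.\ $x\in\Lambda$ visits $A_\alpha$ infinitely often in the future and in the past.
The visit times form a parsing, since the endpoints of each segment between visits are guides of its name.
By Lemma \ref{l-factor}, $x$ has a prime parsing. The paths of its words concatenate to some $\un v\in\Sigma^\#$ with
$f^jx\in Q_j$ for all $j$, so $x=\pi(\un v)$. Thus $\pi_r[\Sigma_r^\#]$ contains the flow line of $\nu_\alpha$--a.e.\ point of $\Lambda$,
and so it has full $\mu_\alpha$--measure.

\medskip
\noindent
{\sc Part (4):}
Let $\un v\in\Sigma^\#$ and $x=\pi(\un v)$. By Proposition \ref{p-shadow}, $f^jx\in Q_j$ for all $j$. So the prime words that make up
$\un v$ are the names of $x$ between consecutive cuts, and the cuts form a prime parsing of $x$. By Lemma \ref{l-factor}, $x$ determines
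the cuts, hence the words, hence $\un v$. Finally, each point of $N$ has a unique expression $\vf^t(x)$ with $x\in\Lambda$ and
$0\leq t<\tau(x)$. Therefore $\pi_r$ is injective on $\Sigma_r^\#$, and the Main Theorem is proved. \qed

\begin{thebibliography}{BCLLY26}

\bibitem[ALP24]{ALP} E. Araujo, Y. Lima and M. Poletti,
\emph{Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension},
Mem. Amer. Math. Soc. \textbf{301} (2024); arXiv:2010.11808.

\bibitem[BO18]{BO18} S. Ben Ovadia,
\emph{Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds},
J. Mod. Dyn. \textbf{13} (2018), 43--113.

\bibitem[Bow75]{Bow75} R. Bowen,
\emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms},
Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem[BW72]{BW72} R. Bowen and P. Walters,
\emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

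\bibitem[Buz20]{Buz20} J. Buzzi,
\emph{The degree of Bowen factors and injective codings of diffeomorphisms},
J. Mod. Dyn. \textbf{16} (2020), 1--36.

\bibitem[BCL23]{BCL} J. Buzzi, S. Crovisier and Y. Lima,
\emph{Symbolic dynamics for large non-uniformly hyperbolic sets of three dimensional flows}, arXiv:2307.14319.

\bibitem[BCLLY26]{BCLLY} J. Buzzi, S. Crovisier, Y. Lima, C. Luo and D. Yang,
\emph{Symbolic dynamics for non-uniformly hyperbolic flows}, arXiv:2608.14095.

\bibitem[BCS22]{BCS22} J. Buzzi, S. Crovisier and O. Sarig,
\emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. (2) \textbf{195} (2022), 421--508.

\bibitem[Cli18]{Cli18} V. Climenhaga,
\emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018), 441--504.

\bibitem[CLP22]{CLP22} V. Climenhaga, S. Luzzatto and Ya. Pesin,
\emph{SRB measures and Young towers for surface diffeomorphisms}, Ann. Henri Poincar\'e \textbf{23} (2022), 973--1059.

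\bibitem[Kat80]{Kat80} A. Katok,
\emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51} (1980), 137--173.

\bibitem[KT92]{KT92} T. Kr\"uger and S. Troubetzkoy,
\emph{Markov partitions and shadowing for non-uniformly hyperbolic systems with singularities},
Ergodic Theory Dynam. Systems \textbf{12} (1992), 487--508.

\bibitem[LeS82]{LeS82} F. Ledrappier and J.-M. Strelcyn,
\emph{A proof of the estimation from below in Pesin's entropy formula},
Ergodic Theory Dynam. Systems \textbf{2} (1982), 203--219.

\bibitem[LL26]{LL} M. Li and X. Liu,
\emph{Thermodynamic formalism for singular flows}, arXiv:2604.26936.

\bibitem[LMN25]{LMN} Y. Lima, J. C. Mongez and J. P. Nascimento,
\emph{Symbolic dynamics for non-uniformly hyperbolic flows in high dimension}, arXiv:2509.09050.

\bibitem[LP24]{LP} Y. Lima and M. Poletti,
\emph{Homoclinic classes of geodesic flows on rank 1 manifolds}, arXiv preprint, March 2024.

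\bibitem[LS19]{LS19} Y. Lima and O. Sarig,
\emph{Symbolic dynamics for three-dimensional flows with positive topological entropy},
J. Eur. Math. Soc. \textbf{21} (2019), 199--256.

\bibitem[Ma\~n77]{Man77} R. Ma\~n\'e,
\emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem[Pes76]{Pes76} Ya. Pesin,
\emph{Families of invariant manifolds corresponding to nonzero characteristic exponents},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1332--1379.

\bibitem[Rue79]{Rue79} D. Ruelle,
\emph{Ergodic theory of differentiable dynamical systems},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 27--58.

\bibitem[Sar13]{Sar13} O. Sarig,
\emph{Symbolic dynamics for surface diffeomorphisms with positive entropy},
J. Amer. Math. Soc. \textbf{26} (2013), 341--426.

\end{thebibliography}

\end{document}
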